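# A Short Proof for Optimal Continuous Shortcuts in Geometric Trees

Claude

*Autonomous unpublished manuscript*

**Abstract**

De Carufel, Grimm, Maheshwari, Schirra, and Smid showed how to find, in $O(n\log n)$ time, a line segment whose insertion into a geometric tree with $n$ straight-line edges minimizes the largest distance between points of the resulting network. Their proof tracks a moving segment through three phases and many states. We give a short proof that rests on one explicit formula for the diameter. The algorithm is a binary search over a threshold, and each step minimizes the maximum of four monotone functions by walking along two staircases in a grid. The formula also yields their characterization of the trees that one segment can improve, and their theorem on the location of an optimal segment.

*Keywords:* Geometric Tree, Shortcut, Continuous Diameter, Sorted Matrix Search

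## 1. Introduction

A *geometric tree* $T$ is a finite tree drawn in the Euclidean plane whose edges are rectifiable curves, each weighted by its positive length. The *points* of a network are its vertices and the interior points of its edges. Edges that cross in the drawing are not connected there. We write $d_G(s,t)$ for the length of a shortest path between points $s,t$ of a network $G$, and we abbreviate $d_T$ to $d$. The *continuous diameter* is $\operatorname{diam}(G)=\max_{s,t\in G}d_G(s,t)$. Pairs of points and shortest paths that attain it are *diametral*.

For $u,v\in T$, the network $T+uv$ arises by joining $u$ and $v$ with a new edge, the *shortcut* $uv$, whose length is the Euclidean distance $|uv|$. The points on the shortcut count towards the diameter. We allow $u=v$, in which case $T+uv=T$. A shortcut is *useful* if $\operatorname{diam}(T+uv)<\operatorname{diam}(T)$, and *optimal* if it minimizes $\operatorname{diam}(T+uv)$.

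All diametral paths of $T$ have the same midpoint, the *absolute center* $c$. Their intersection is therefore a path $\mathcal B$ through $c$, called the *backbone*. A path is *straight* if its length equals the Euclidean distance of its ends, that is, if it is a line segment or a point.

*Our Contributions.* We give new proofs of the three main results of De Carufel et al. [1], using none of their lemmas.

1. A geometric tree has a useful shortcut exactly when its backbone is not straight (Theorem 4).
2. Some optimal shortcut has its endpoints on the backbone, with $c$ between them (Theorem 6).
3. For a tree with $n$ straight-line edges, an optimal shortcut can be computed deterministically in $O(n\log n)$ time (Theorem 12).

### 1.1. Related Work

In the *continuous setting*, De Carufel, Grimm, Maheshwari, and Smid [2] solved the problem for polygonal paths in linear time. Oh and Ahn [3] gave an $O(n^2\log^3 n)$ algorithm for trees with general shortcut lengths. The only proof of the $O(n\log n)$ bound for geometric trees that we know of is the one in [1]. It classifies diametral pairs and paths into types, slides the shortcut at speeds that depend on the types present, and counts the changes of type. Since there can be quadratically many changes, it modifies the motion, and it adds a post-processing step on totally monotone matrices. We need none of this machinery. We do keep two ideas from [1]: each of four kinds of diametral pair forbids one direction of movement, and opposite kinds should be balanced.

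In the *discrete setting*, only vertices serve as endpoints and count towards the diameter. Große et al. [4] introduced the projection of a shortcut onto a diametral path and, for paths, a decomposition of the diameter into four monotone functions. Wang [5] obtained $O(n\log n)$ time for paths in a metric space using sorted matrix search. Bilò [6] extended this bound to trees by reducing to a path with weighted vertices. Our reduction and our outer search follow these works. Their algorithms choose among finitely many shortcuts and ignore points on edges, so they do not solve the continuous problem.

The expansion of absolute values in Lemma 8, and the scan that evaluates it, come from the standard solution of the olympiad task *Shortcut* [7], in which a link of fixed length joins two vertices on the spine of a caterpillar. What we add is the treatment of the continuous problem: an exact formula for its diameter (Theorem 2) and the confinement of each threshold problem to $O(n)$ pairs of edges (Lemma 9).

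### 1.2. Structure and Results

Section 2 proves the formula. Sections 3 and 4 derive the two structural results from it. These three sections apply to arbitrary rectifiable edges. Section 5 replaces the formula by a family of simpler objectives, one for each threshold, and Section 6 minimizes them.

We work on the real RAM with square roots, which are already needed to compute edge lengths. Our only nontrivial external tool is selection among pairwise sums.

**Fact (Frederickson and Johnson [8])** *Given two sorted arrays $X,Y$ of $N$ reals each and an integer $1\le k\le N^2$, the $k$-th smallest of the $N^2$ sums $X[i]+Y[j]$ can be found deterministically in $O(N)$ time.*

## 2. The Diameter of an Augmented Tree

Let $T$ have diameter $L>0$, and fix a diametral path $P$ from $x$ to $y$. We identify each point of $P$ with its distance from $x$, so that $P=[0,L]$ and $c=L/2$. The *projection* $\pi(s)$ of a point $s\in T$ is the point of $P$ closest to $s$ in $T$.

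Make $c$ a vertex, and let $0=r_0<\dots<r_m=L$ be the vertices of $P$. Let $T_i$ be the sub-tree of points that project to $r_i$, let $z_i$ be a point of $T_i$ farthest from $r_i$, and put $h_i=d(r_i,z_i)$ and $H=\max_i h_i$. As $P$ is diametral,
$$h_i\le \min\{r_i,\;L-r_i\}. \tag{1}$$
In particular, $z_0=x$, $z_m=y$, and $H\le L/2$.

For $p,q\in P$, let $\ell=\ell(p,q)$ be their Euclidean distance. Moving $p$ or $q$ along $P$ by $\varepsilon$ changes $\ell$ by at most $\varepsilon$. Hence, for any signs $\sigma,\rho\in\{+1,-1\}$,
$$e_{\sigma\rho}(p,q):=\ell+\sigma p+\rho q\quad\text{is non-decreasing in }\sigma p\text{ and in }\rho q. \tag{2}$$

For $0\le p\le q\le L$ and all $i,j\in\{0,\dots,m\}$, define
$$\begin{aligned}
A_{ij}&=(h_i-r_i)+(h_j+r_j),\\
W_{ij}(p,q)&=h_i+|r_i-p|+\ell+|q-r_j|+h_j,\\
D_{ij}(p,q)&=\min\{A_{ij},\,W_{ij}(p,q)\},\\
Z(p,q)&=\max\{p,\,L-q,\,H\}+\tfrac12(q-p+\ell),\\
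\Phi(p,q)&=\max\Big\{Z(p,q),\ \max_{i,j}D_{ij}(p,q)\Big\}.
\end{aligned}$$
For $i<j$, the numbers $A_{ij}$ and $W_{ij}$ are the lengths of the routes from $z_i$ to $z_j$ through the tree and through the shortcut $pq$. The term $Z$ accounts for the points on the new cycle. We include the pairs with $i\ge j$ so that the algorithm can ignore the order of the indices.

Call a shortcut $uv$ *forward* if $d(x,u)+d(v,y)\le L$. Every shortcut $pq$ with $p\le q$ on $P$ is forward. A useful shortcut shortens the distance from $x$ to $y$, so it too is forward once its endpoints are named suitably.

**Lemma 1** *If $uv$ is forward and $s,t\in T$ satisfy $\pi(s)\le\pi(t)$, then*
$$d_{T+uv}(s,t)=\min\{d(s,t),\ d(s,u)+|uv|+d(v,t)\}.$$

PROOF. The only other candidate route crosses the shortcut from $v$ to $u$. It is no shorter than the path in $T$, because
$$\begin{aligned}
d(s,v)+d(u,t)&\ge d(s,y)-d(v,y)+d(x,t)-d(x,u)\\
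&\ge d(s,y)+d(x,t)-L\\
&=d(s,\pi(s))+\pi(t)-\pi(s)+d(\pi(t),t)\ \ge\ d(s,t).\qquad\square
\end{aligned}$$

**Theorem 2** *Let $uv$ be a forward shortcut, and let $p=\pi(u)$ and $q=\pi(v)$. Then $p\le q$ and*
$$\operatorname{diam}(T+pq)=\Phi(p,q)\le\operatorname{diam}(T+uv).$$

PROOF. We have $p\le d(x,u)\le L-d(v,y)\le q$, and $p=q$ forces $u=v=p$. So the cycle $C$ of $T+uv$ (a single point if $u=v$) consists of $[p,q]$ and the route $p,u,v,q$. That route has length
$$\lambda=d(p,u)+|uv|+d(v,q)\ge\ell.$$
We first bound each term of $\Phi(p,q)$ by $\Delta=\operatorname{diam}(T+uv)$.

1. *The term $Z$.* A point at distance $h$ from $C$ has distance $h+\frac12(q-p+\lambda)$ from the point of $C$ opposite to its nearest point on $C$. The points $x$ and $y$ have distances $p$ and $L-q$ from $C$. If $r_i\notin\{p,q\}$, then $z_i$ has distance at least $h_i$ from $C$. Otherwise, $h_i\le\max\{p,L-q\}$ by (1). Hence $Z\le\Delta$.

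2. *The terms $D_{ij}$ with $i<j$.* If $r_i=p$, replace $i$ by $0$. If $r_j=q$, replace $j$ by $m$. By (1), this decreases neither $A_{ij}$ nor $W_{ij}$. Now the path in $T$ from $z_i$ to $u$ passes through $r_i$ and $p$, and the path from $v$ to $z_j$ passes through $q$ and $r_j$. Thus
$$d(z_i,u)+|uv|+d(v,z_j)=W_{ij}+\lambda-\ell\ge W_{ij}.$$
Since $d(z_i,z_j)=A_{ij}$, Lemma 1 gives $D_{ij}\le d_{T+uv}(z_i,z_j)\le\Delta$.

3. *The terms $D_{ij}$ with $i\ge j$.* Here $D_{ij}\le A_{ij}\le 2H$, so we may assume $H>0$. Choose $k$ with $h_k=H$. By (1), we have $0<k<m$ and $A_{0k},A_{km}\ge 2H$. Moreover,
$$W_{0k}+W_{km}\ge(p+q-r_k+H)+(H+r_k-p+L-q)=L+2H\ge4H.$$
So $2H\le\max\{D_{0k},D_{km}\}\le\Delta$, by the previous case.

This proves $\Phi(p,q)\le\operatorname{diam}(T+uv)$. Applied to the forward shortcut $pq$, it also proves $\Phi(p,q)\le\operatorname{diam}(T+pq)$.

For the converse, let $s,t$ be diametral in $T+pq$. By (1), every point lies within distance $\max\{p,L-q,H\}$ of the cycle of $T+pq$. So if $s$ or $t$ is on the cycle, their distance is at most $Z$. Otherwise both are leaves of $T$, since a point off the cycle that is not a leaf can be moved farther from its partner. Say $s\in T_i$ and $t\in T_j$ with $i\le j$. The walks $s,r_i,r_j,t$ and $s,r_i,p,q,r_j,t$ show that their distance is at most $D_{ij}$. □

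**Corollary 3** *Every geometric tree has an optimal shortcut whose endpoints lie on $\mathcal B$.*

PROOF. The continuous function $\Phi$ attains its minimum, which is at most $\Phi(c,c)=L$. By Theorem 2, no useful shortcut does better, so an optimal shortcut exists. If it is not useful, then $cc$ is optimal too.

Otherwise, project its endpoints onto each of the finitely many diametral paths in turn. Theorem 2 holds for every choice of $P$, so the shortcut stays optimal. Each projection moves an endpoint along its path to $c$, so the endpoint stays on all diametral paths used before. In the end, both endpoints lie on $\mathcal B$. □

## 3. Usefulness

**Theorem 4** *A geometric tree has a useful shortcut if and only if its backbone is not straight.*

PROOF. If $\mathcal B$ is straight, then all $p\le q$ on $\mathcal B$ satisfy $\ell=q-p$, and so $\Phi(p,q)\ge D_{0m}=L$. By Corollary 3, no shortcut is useful.

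Suppose that $\mathcal B$ is not straight. Consider its first half, its middle half, and its last half. Consecutive ones overlap in positive length, so they cannot all be straight. Thus $\mathcal B$ contains a path $[p,q]$ with $\ell<q-p\le L/2$. We show that $\Phi(p,q)<L$. First,
$$Z<\max\{p,L-q,H\}+q-p\le L.$$
Next, (1) gives $A_{ij}\le L$, with equality only if $h_i=r_i$ and $h_j=L-r_j$. In that case the paths from $z_i$ to $y$ and from $x$ to $z_j$ are diametral, so they contain $\mathcal B$. Hence $r_i\le p$ and $q\le r_j$, and $W_{ij}=p+\ell+L-q<L$. Thus $D_{ij}<L$ for all $i,j$. □

## 4. Optimal Shortcuts

**Lemma 5** *If $p\le q\le c$, then $\operatorname{diam}(T+pc)\le\operatorname{diam}(T+pq)$.*

PROOF. For $q\le c$, inequality (1) gives $h_j+|q-r_j|\le\max\{q,L-q\}=L-q$, and hence $W_{ij}\le W_{im}$. Also $A_{ij}\le A_{im}$ and $L-q\ge\max\{p,H\}$. Therefore, for $q\in[p,c]$,
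$$\Phi(p,q)=\max\Big\{L+\tfrac12(\ell-p-q),\ \max_i\min\{A_{im},\ h_i+|r_i-p|+L+\ell-q\}\Big\}.$$
By (2), this is non-increasing in $q$. □

**Theorem 6** *Every geometric tree has an optimal shortcut $pq$ with $p,q\in\mathcal B$ and $p\le c\le q$.*

PROOF. Take the shortcut from Corollary 3. If both endpoints lie on the same side of $c$, move the nearer one to $c$, using Lemma 5 or its mirror image. □

## 5. Preparations for the Algorithm

From now on, $T$ has $n$ straight-line edges. By Theorems 2 and 6, our task is to minimize $\Phi$ over the rectangle $R=[0,c]\times[c,L]$. Standard tree traversals give $P$ and all $r_i$ and $h_i$ in $O(n)$ time. We sort the numbers $h_i-r_i$ and the numbers $h_j+r_j$ once, in $O(n\log n)$ time.

### 5.1. Thresholds

The difficulty in minimizing $\Phi$ is that each pair chooses between two routes. We remove the choice by fixing a threshold $\tau$ and sending precisely the pairs with $A_{ij}>\tau$ through the shortcut. Let
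$$\Phi_\tau(p,q)=\max\Big\{Z(p,q),\ \max_{A_{ij}>\tau}W_{ij}(p,q)\Big\},$$
where an empty maximum is $-\infty$. Let $\mathcal A$ be the set of all values $A_{ij}$.

**Lemma 7** *For all $(p,q)\in R$, we have $\Phi(p,q)=\min_{\tau\in\mathcal A}\max\{\tau,\Phi_\tau(p,q)\}$.*

PROOF. For any $\tau$, each $D_{ij}$ is at most $\tau$ or at most $\Phi_\tau$. So $\Phi\le\max\{\tau,\Phi_\tau\}$. Now let $\tau$ be the largest element of $\mathcal A$ with $\tau\le\Phi(p,q)$, which exists because $A_{00}=0$. If $A_{ij}>\tau$, then $A_{ij}>\Phi\ge D_{ij}$, and so $W_{ij}=D_{ij}\le\Phi$. Hence $\max\{\tau,\Phi_\tau\}\le\Phi$. □

### 5.2. Four Monotone Functions

Although $\Phi_\tau$ may have quadratically many terms, it has a description of constant size.

**Lemma 8** *Given $\tau$, we can compute in $O(n)$ time constants $\alpha_{\sigma\rho}\in\mathbb R\cup\{-\infty\}$ and $\beta_{\sigma\rho}\in\mathbb R$ such that, on $R$,*
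$$\Phi_\tau=\max\{f_{++},f_{--},f_{-+},f_{+-}\},\qquad\text{where}\quad f_{\sigma\rho}=\max\{e_{\sigma\rho}+\alpha_{\sigma\rho},\ \tfrac12e_{\sigma\rho}+\beta_{\sigma\rho}\}.$$
*Each $f_{\sigma\rho}$ is non-decreasing in $\sigma p$ and in $\rho q$.*

PROOF. Expanding the two absolute values gives
$$W_{ij}=\max_{\sigma,\rho}\big(e_{\sigma\rho}+(h_i-\sigma r_i)+(h_j-\rho r_j)\big),$$
so we set
$$\alpha_{\sigma\rho}=\max_{A_{ij}>\tau}\big((h_i-\sigma r_i)+(h_j-\rho r_j)\big).$$
Further, $Z=\max\{\frac12e_{++},\ \frac12e_{--}+L,\ \frac12e_{-+}+H\}$, and $e_{+-}\le0\le Z$ on $R$. So we set $\beta_{++}=\beta_{+-}=0$, $\beta_{--}=L$, and $\beta_{-+}=H$. Monotonicity follows from (2).

To compute $\alpha_{\sigma\rho}$, list the indices $j$ by decreasing $h_j+r_j$. For each $i$, those $j$ with $A_{ij}>\tau$ form a prefix of the list, and this prefix grows with $h_i-r_i$. We process the indices $i$ by increasing $h_i-r_i$ and maintain the prefix together with its maximum of $h_j-\rho r_j$. This takes $O(n)$ time. □

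## 6. The Algorithm

### 6.1. Two Staircases

Fix $\tau$. The lines $p=r_i$ and $q=r_j$ divide $R$ into closed rectangular *cells*, each of which corresponds to a pair of edges of $P$. We compare opposite functions by means of
$$E=f_{++}-f_{--}\qquad\text{and}\qquad F=f_{-+}-f_{+-}.$$
By Lemma 8, $E$ is non-decreasing in $p$ and $q$, and $F$ is non-decreasing in $-p$ and $q$. A function *changes sign* on a cell if it takes both a negative and a non-negative value there. A cell is a *candidate* if $E$ or $F$ changes sign on it, or if it touches the boundary of $R$.

**Lemma 9** *Some candidate contains a point that minimizes $\Phi_\tau$ over $R$. There are $O(n)$ candidates, and they can be listed in $O(n)$ time.*

PROOF. Suppose that a minimizer lies in a cell that is not a candidate. Throughout this cell, $\Phi_\tau=\max\{f,f'\}$, where the sign of $E$ selects $f\in\{f_{++},f_{--}\}$ and the sign of $F$ selects $f'\in\{f_{-+},f_{+-}\}$. The subscripts of $f$ and $f'$ agree in one position. So there is an axis-parallel direction in which neither $f$ nor $f'$ increases.

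Move the minimizer in this direction until it reaches the next cell. It remains a minimizer. If the next cell is not a candidate, then it selects the same $f$ and $f'$, because the two cells share a point. We then continue in the same direction. We reach a candidate at the latest when we reach a cell on the boundary of $R$.

There are $O(n)$ boundary cells. For the others, let $p_0<p_1<\cdots$ and $q_0<q_1<\cdots$ be the grid coordinates, and let $t_k$ count the indices $l$ with $E(p_k,q_l)<0$. By monotonicity, these indices are $0,\dots,t_k-1$, and $t_0\ge t_1\ge\cdots$. A single descending pointer therefore finds all $t_k$ with $O(n)$ evaluations of $E$, each in constant time.

The function $E$ changes sign on $[p_k,p_{k+1}]\times[q_l,q_{l+1}]$ exactly when $E(p_k,q_l)<0\le E(p_{k+1},q_{l+1})$, that is, when $t_{k+1}-1\le l<t_k$. The number of these cells is at most $\sum_k(t_k-t_{k+1}+1)=O(n)$. We treat $F$ in the same way, with the $p$-axis reversed. □

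### 6.2. A Single Cell

Within one cell we face an algebraic problem of constant size. Any general method for such problems would do. We include a routine argument showing that square roots suffice.

**Lemma 10** *Given the constants of Lemma 8, we can minimize $\Phi_\tau$ over one cell in $O(1)$ time.*

PROOF. On a cell, $\ell^2$ is a polynomial in $(p,q)$ of degree at most two. Consider the points $(\delta,p,q,w)\in\mathbb R^4$ with $(p,q)$ in the cell, $w\ge0$, and
$$w+\sigma p+\rho q+\alpha_{\sigma\rho}\le\delta,\qquad \tfrac12(w+\sigma p+\rho q)+\beta_{\sigma\rho}\le\delta\qquad\text{for all }\sigma,\rho.$$
They form a polyhedron $\Pi$ with $O(1)$ constraints. Let $Q=\ell^2-w^2$ and $S=\Pi\cap\{Q\le0\}$. Then $\Phi_\tau(p,q)\le\delta$ if and only if $(\delta,p,q,w)\in S$ for some $w$. The part of $S$ below any bound on $\delta$ is compact, so $S$ has a lexicographically smallest point $\zeta$. It suffices to find $\zeta$.

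Guess which constraints of $\Pi$ are tight at $\zeta$. As equations, they define an affine subspace $U\ni\zeta$ that lies in $\Pi$ near $\zeta$. By minimality, $\zeta$ is not interior to a segment of $U$ on which $Q\le0$.

While $\dim U\ge2$, let $\xi$ be the first coordinate that is not constant on $U$, and choose a direction $\nu\ne0$ of $U$ along which $\xi$ is constant. The derivative $\partial_\nu Q$ vanishes at $\zeta$. Otherwise, a small step along $\pm\nu$ would make $Q$ negative, and a smaller step within $U$ could then decrease $\xi$ without leaving $S$. The affine function $\partial_\nu Q$ does not vanish on all of $U$, since $Q$ would then be constant on a line of $U$ through $\zeta$. So we can replace $U$ by $U\cap\{\partial_\nu Q=0\}$, which contains $\zeta$ and has smaller dimension.

In the end, $U$ is the point $\zeta$ or a line. On a line, $Q$ vanishes at $\zeta$ but not identically, so $\zeta$ is one of at most two roots of a quadratic equation. We try all $O(1)$ guesses, abandon those for which a step fails, and return the lexicographically smallest resulting point that lies in $S$. □

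Let $g(\tau)=\min_R\Phi_\tau$. Lemmas 8, 9, and 10 combine to give the following.

**Corollary 11** *Given $\tau$, we can compute $g(\tau)$ and a point of $R$ that attains it in $O(n)$ time.* □

### 6.3. Searching for the Threshold

**Theorem 12** *An optimal shortcut for a geometric tree with $n$ straight-line edges, together with the resulting continuous diameter, can be computed in $O(n\log n)$ time.*

PROOF. By Lemma 7, the optimal diameter is
$$\min_R\Phi=\min_{\tau\in\mathcal A}\max\{\tau,g(\tau)\}.$$
If $\tau$ attains the minimum on the right, then the same lemma shows that every minimizer of $\Phi_\tau$ is an optimal shortcut.

Let $\tau_1\le\dots\le\tau_M$ be the $M=(m+1)^2$ values $A_{ij}$ in sorted order. We do not build this list. Its entries are the sums $(h_i-r_i)+(h_j+r_j)$, so the Fact from Section 1.2 supplies any $\tau_k$ in $O(n)$ time.

Raising $\tau$ removes terms from $\Phi_\tau$, so $g$ is non-increasing. Also $\tau_M=L$ and $g(L)\le Z(c,c)=L/2$. Binary search therefore finds the least $k$ with $g(\tau_k)\le\tau_k$ in $O(\log n)$ steps. Each step takes $O(n)$ time by Corollary 11.

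From index $k$ on, $\max\{\tau,g(\tau)\}$ equals $\tau$ and does not decrease. Before index $k$, it equals $g(\tau)$ and does not increase. Its minimum is thus attained at $\tau_k$ or, if $k>1$, at $\tau_{k-1}$. We take the better of these thresholds and return the point given by Corollary 11. □

## 7. Conclusion

One formula for the diameter yields both the structural and the algorithmic results of [1]. The shape of the edges matters only when we compute lengths and when we solve a single cell. The $O(n\log n)$ bound therefore holds for any class of curved edges for which these operations take constant time, and it holds for straight-line trees in any fixed dimension. The logarithmic factor comes from the initial sorting and the search over thresholds. We do not know whether linear time, which is possible for paths [2], can be achieved for trees.
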